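\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}

\def\N{{\mathbb N}}
\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\vp{\varepsilon}
\newcommand{\trivert}{|\!|\!|}
\DeclareMathOperator{\lev}{lev}

\begin{document}
\allowdisplaybreaks
\title{Ultrametric sets in infinite dimensional Banach spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be an arbitrary infinite dimensional Banach space. We prove
that every compact ultrametric space embeds isometrically into $X$.
We also show that the dimension needed to embed a finite ultrametric
space is bounded in terms of its cardinality alone, and that every
separable ultrametric space embeds isometrically into $\ell_p$ for
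$1\le p<\infty$. The last two results answer questions of Nguyen Van
Th\'e and of Funano.
\end{abstract}

\maketitle

\section{Introduction}\label{S:0}

A metric space $(M,d)$ is called ultrametric if
$d(x,z)\le\max(d(x,y),d(y,z))$ for all $x,y,z\in M$. Equilateral sets
and the $p$-adic integers are the standard examples. Timan and
Vestfrid \cite{TV} proved that every separable ultrametric space is
isometric to a subset of $\ell_2$, and Lemin \cite{L} asked whether
$\ell_2$ may be replaced by an arbitrary infinite dimensional Banach
space (see also the account in \cite{F}). This cannot hold in full
generality, because Terenzi \cite{T} renormed $\ell_1$ so that it has
no infinite equilateral set. What remains of Lemin's problem is to
find out which ultrametric spaces do embed isometrically into every
infinite dimensional Banach space.

Shkarin \cite{S} proved that the finite ones do, extending the theorem
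of Brass \cite{Br} and Dekster \cite{De} on finite equilateral sets;
see also \cite{K}. In fact, each finite ultrametric space $M$ embeds
into all normed spaces of dimension at least $n(M)$. Nguyen Van Th\'e
\cite{N} asked whether $n(M)$ can be bounded in terms of the number of
points of $M$. For infinite $M$, the isometric results that we know of
all restrict the target space. Infinite equilateral sets exist in
spaces containing $c_0$ \cite{MV} and in infinite dimensional uniformly
smooth spaces \cite{FOSS}. Funano \cite{F} embedded every ultrametric
space with compact closed balls into $\ell_p$, and he left open whether
every separable ultrametric space embeds into $\ell_p$. For arbitrary
targets, Catrina, Ostrovska, and Ostrovskii \cite{COO} obtained
embeddings of locally finite subsets of $\ell_2$ with distortion
$1+\vp$, and in that generality $\vp$ cannot be removed.

We show that every compact ultrametric space embeds isometrically into
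every infinite dimensional Banach space (Theorem \ref{T:compact}). For
instance, each such Banach space contains an isometric copy of the
$p$-adic integers. For bounded spaces whose distances accumulate only
at $0$, this solves Lemin's problem completely (Corollary
\ref{C:iff}). We also give positive answers to the questions of Nguyen
Van Th\'e (Theorem \ref{T:uniform}) and of Funano (Theorem
\ref{T:lp}). Our bound on the dimension is not explicit, and we do not
know whether Theorem \ref{T:compact} extends to unbounded spaces with
compact closed balls.

Our starting point is the method of Freeman, Odell, Sari, and
Schlumprecht \cite{FOSS}. They encode the effect of all future choices
in a limit norm on $X\oplus\R$. They then turn approximate distances
into exact ones by solving a system of equations which a rapidly
decreasing sequence of tolerances makes nearly triangular. We use both
of these ideas. Their last step is the Inverse Mapping Theorem, and it
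is not available here. The norm need not be smooth. Moreover, two
disjoint balls of $M$ can impose infinitely many equations, and, as in
$c_0$, the distances concerned may not respond at all to the small
perturbations at our disposal. We solve these equations by using the
symmetries of the binary tree. All spaces in this paper are real.

\section{Stabilizing Euclidean subspaces}\label{S:1}

An infinite dimensional space $X$ need not contain $\ell_2$, so our
embedding will be spread over a sequence of finite dimensional, almost
Euclidean subspaces. In this section we choose these subspaces so that
the norm on the sum of two consecutive ones is under control. A related
statement for two Euclidean spaces appears in \cite{COO}.

We write $|\cdot|$ for Euclidean norms, and we use two classical
results, see \cite{MS}. By Dvoretzky's theorem, for all $D\in\N$ and
$\eta>0$, every normed space $X$ of large enough dimension, depending
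only on $D$ and $\eta$, admits a linear map $T:\ell_2^D\to X$ with
$|\xi|\le\|T\xi\|\le(1+\eta)|\xi|$. By Milman's theorem, for all
$D,k\in\N$ and $\eta>0$ there is $N$ such that any $k$ real
$2$-Lipschitz functions on the unit sphere of $\ell_2^N$ have
oscillation at most $\eta$ on the unit sphere of a common
$D$-dimensional subspace.

The first lemma is the limit norm of \cite[Lemma 2.3]{FOSS}, with
Euclidean subspaces in the place of a weakly null sequence.

\begin{lem}\label{L:limit}
Let $X$ be a separable infinite dimensional Banach space. There is a
seminorm $\trivert\cdot\trivert$ on $X\oplus\R$ with
$\trivert(x,0)\trivert=\|x\|$, $\trivert(0,1)\trivert=1$, and
$\trivert(x,s)\trivert=\trivert(x,-s)\trivert$, which has the following
property. For every finite dimensional $F\subset X$, every $D\in\N$,
and every $\eta>0$ there is a linear map $T:\ell_2^D\to X$ such that
$$\big|\,\|x+T\xi\|-\trivert(x,|\xi|)\trivert\,\big|\le\eta(\|x\|+|\xi|)
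\quad\text{for all }x\in F\text{ and }\xi\in\ell_2^D.$$
\end{lem}

\begin{proof}
Let $(y_i)_{i=1}^\infty$ be dense in $X$. By the theorems of Dvoretzky
and Milman, for each $k$ there is a linear map $T_k:\ell_2^k\to X$ with
$|\xi|\le\|T_k\xi\|\le(1+1/k)|\xi|$ such that each of the functions
$\xi\mapsto\|y_i+T_k\xi\|$, $i\le k$, has oscillation at most $1/k$ on
the unit sphere. Fix unit vectors $\xi_k\in\ell_2^k$. Along a
subsequence, $\|y_i+T_k\xi_k\|$ converges for every $i$. By density and
homogeneity,
$$\trivert(x,s)\trivert=\lim_k\|x+sT_k\xi_k\|$$
exists along this subsequence for all $(x,s)\in X\oplus\R$. It is a
seminorm with the stated values at $(x,0)$ and $(0,1)$, and
$$\lim_k\sup_{|\xi|=1}\big|\,\|x+sT_k\xi\|-\trivert(x,s)\trivert\,\big|=0.$$
Taking $\xi=-\xi_k$ shows that the seminorm is even in $s$. The suprema
are Lipschitz functions of $(x,s)$ with a common constant, so they tend
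to $0$ uniformly on the compact set
$\{(x,s)\in F\times[0,1]:\|x\|+s=1\}$. For large $k$, the restriction
of $T_k$ to $\ell_2^D$ is therefore the required map.
\end{proof}

We call a norm $\nu$ on $\R^2$ {\em absolute} if
$\nu(r,s)=\nu(|r|,|s|)$ and $\nu(1,0)=\nu(0,1)=1$. Such a norm is
nondecreasing in each variable on $[0,\infty)^2$, and there it
satisfies $\max(r,s)\le\nu(r,s)\le r+s$.

\begin{lem}\label{L:blocks}
Let $X$ be an infinite dimensional Banach space, let
$(D_n)_{n=1}^\infty\subset\N$, and let $(\vp_n)_{n=1}^\infty\subset(0,1)$.
There are subspaces $E_n\subset X$ of dimension $D_n$, Euclidean norms
$|\cdot|$ on $E_n$ with $\|e\|\le2|e|$, and absolute norms $\nu_n$ on
$\R^2$ such that for all $n\in\N$,
$$\big|\,\|e+e'\|-\nu_n(|e|,|e'|)\,\big|\le\vp_n
\quad\text{if }e\in E_n,\ e'\in E_{n+1},\text{ and }|e|,|e'|\le1.$$
\end{lem}

\begin{proof}
We may assume that $X$ is separable. Put $\eta_n=\min_{k\le n}\vp_k/5$
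and $E_0=\{0\}$. Given $E_{n-1}$, apply Lemma \ref{L:limit} with
$F=E_{n-1}$, $\eta=\eta_n$, and a large $D$, to obtain $T$. The case
$x=0$ gives $(1-\eta_n)|\xi|\le\|T\xi\|\le(1+\eta_n)|\xi|$. Apply
Milman's theorem to the functions $\xi\mapsto\trivert(rT\xi,s)\trivert$,
where $(r,s)$ runs through a fine finite net of $[0,1]^2$. The net
depends only on $\eta_n$, so $D$ can be chosen large enough beforehand.
We obtain a $D_n$-dimensional subspace of $\ell_2^D$ on whose unit
sphere this function has oscillation at most $\eta_n$ for every
$(r,s)\in[0,1]^2$. Let $E_n$ be its image under $T$, with
$|T\xi|=|\xi|$.

Fix $e_n\in E_n$ with $|e_n|=1$, and set
$\nu_n(r,s)=\trivert(re_n/\|e_n\|,s)\trivert$. This seminorm is even in
$s$, hence also in $r$, and so it is an absolute norm. Let $e$ and $e'$
be as in the statement. Then $\|e+e'\|$ is within $3\eta_{n+1}$ of
$\trivert(e,|e'|)\trivert$, which is within $\eta_n$ of
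$\trivert(|e|e_n,|e'|)\trivert$, which is within $\eta_n$ of
$\nu_n(|e|,|e'|)$.
\end{proof}

\section{A relative version of the Borsuk-Ulam Theorem}\label{S:2}

Let $\Delta_h=\{-1,1\}^h$ be the set of leaves of the binary tree of
depth $h$, and let $V_h$ be the set of words of length less than $h$ in
the letters $\pm1$. We call these words vertices, and a vertex $v$ of
length $i-1$ has level $\lev(v)=i$. For a leaf $x$ and $i\le h$, let
$x[i]=(x_1,\ldots,x_{i-1})$ be the vertex of level $i$ above $x$. Let
$P_h$ be the set of unordered pairs of distinct leaves. For
$\{x,y\}\in P_h$, let $x\wedge y\in V_h$ be the longest common initial
word of $x$ and $y$.

The automorphism group $G_h$ of the tree is a finite $2$-group. It acts
on $\R^{P_h}$ and on $[-1,1]^{V_h}$ by permuting coordinates. For
$g\in G_h$ and $v\in V_h$, define the sign $\chi(g,v)$ by
$g(v,1)=(gv,\chi(g,v))$. If $I\subset\{1,\ldots,h\}$ and $E$ is a
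Euclidean space, we let $Y(I,E)$ be the Stiefel manifold of orthonormal
families $u=(u_v)_{\lev(v)\in I}$ in $E$, with the action
$$(gu)_{gv}=\chi(g,v)u_v.$$

Finite $p$-groups satisfy a Borsuk-Ulam theorem, whose proof rests on
the Segal conjecture \cite{Ba}. Dol'nikov and Karasev \cite{DK} outline
this proof and apply the theorem to $G_h$ to find round sections of
polynomials. We need a version in which the dimensions used for the
first levels do not grow with the depth of the tree, and so we go back
to the Segal conjecture itself.

Let $G$ be a finite group, $W$ a finite dimensional real representation
of $G$ with one point compactification $S^W$, and $Y$ a finite $G$-CW
complex. The stable cohomotopy group $\pi_G^W(Y)$ is the direct limit,
over representations $U$, of the sets of homotopy classes of pointed
$G$-maps $Y_+\wedge S^U\to S^{W\oplus U}$. The {\em Euler class}
$e_W(Y)\in\pi_G^W(Y)$ is represented by the map which sends all of $Y$
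to $0\in S^W$. It is natural in $Y$. If $K$ is a normal subgroup of
$G$, then restricting maps to $K$-fixed points gives a homomorphism
\begin{equation}\label{E:fixed}
\pi_G^W(Y)\to\pi_{G/K}^{W^K}(Y^K)\quad\text{with}\quad
e_W(Y)\mapsto e_{W^K}(Y^K).
\end{equation}
Let $EG^{(k)}$ be the $k$-skeleton of a contractible free $G$-CW
complex with finitely many cells in each dimension. The following is
Carlsson's theorem \cite{C}, in the form given in \cite{AHJM}.

\begin{thm}\label{T:Segal}
If $G$ is a finite $2$-group, then the projections
$Y\times EG^{(k)}\to Y$ induce an isomorphism
$$\varprojlim_r\ \pi_G^W(Y)/2^r\longrightarrow
\varprojlim_{k,r}\ \pi_G^W(Y\times EG^{(k)})/2^r.$$
\end{thm}

Call an element of an abelian group {\em essential} if there is a power
of $2$ by which it is not divisible. An element is essential as soon as
its image under some homomorphism is. By Theorem \ref{T:Segal}, if
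$e_W(Y)$ is essential, then so is $e_W(Y\times EG^{(k)})$ for some $k$.
This is the only consequence that we use. We also recall that compact
smooth $G$-manifolds are finite $G$-CW complexes \cite{I}.

\begin{prop}\label{P:BU}
Let $0=h_0<h_1<h_2<\cdots$ be integers and put
$I_n=\{h_{n-1}+1,\ldots,h_n\}$. There is a sequence
$(D_n)_{n=1}^\infty\subset\N$ such that the following holds for every
$m\in\N$. Let
$$Y_m=\prod_{n=1}^mY(I_n,\ell_2^{D_n}),\qquad Q=[-1,1]^{V_{h_m}},$$
and let $\Psi:Y_m\times Q\to\R^{P_{h_m}}$ be a continuous
$G_{h_m}$-equivariant map such that
\begin{equation}\label{E:boundary}
\tau_{x\wedge y}\cdot\Psi(u,\tau)(\{x,y\})>0
\quad\text{whenever }|\tau_{x\wedge y}|=1.
\end{equation}
Then $\Psi$ has a zero.
\end{prop}

\begin{proof}
Write $\R^{P_{h_m}}=W_m\oplus L_m$. Here $L_m\cong\R^{V_{h_m}}$
consists of the functions which depend only on $x\wedge y$, and $W_m$
consists of the functions whose sum over $\{\{x,y\}:x\wedge y=v\}$ is
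$0$ for every $v$. We first choose $D_m$ by induction so that
$e_{W_m}(Y_m)$ is essential for the group $G_{h_m}$. For $m=0$ the
group is trivial, $Y_0$ is a point, $W_0=0$, and the Euler class is
$1\in\Z$.

Let $m\ge1$ and $G=G_{h_m}$. Let $K$ be the subgroup which fixes all
words of length $h_{m-1}$, so that $G/K=G_{h_{m-1}}$ and $K$ acts
trivially on $Y_{m-1}$. We claim that $W_m^K\cong W_{m-1}$. If
$\lev(v)\in I_m$, then the stabilizer of $v$ in $K$ is transitive on
the pairs with $x\wedge y=v$. An element of $W_m^K$ is thus constant on
these pairs, and hence vanishes on them. Each of the remaining
$K$-orbits consists of all pairs whose initial words of length
$h_{m-1}$ form a given element of $P_{h_{m-1}}$. These orbits have
equal size, and the claim follows.

By \eqref{E:fixed} and the induction hypothesis,
$e_{W_m}(Y_{m-1})\in\pi_G^{W_m}(Y_{m-1})$ is essential. Hence
$e_{W_m}(Y_{m-1}\times EG^{(k)})$ is essential for some $k$. Choose
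$D_m$ so large that $Y(I_m,\ell_2^{D_m})$ is nonempty and
$k$-connected. As $EG^{(k)}$ is a free complex of dimension at most
$k$, it has a $G$-map into this manifold. We get a $G$-map
$Y_{m-1}\times EG^{(k)}\to Y_m$, and so $e_{W_m}(Y_m)$ is essential.
This completes the induction.

Now suppose that $\Psi$ has no zero. Put
$\Psi_0(u,\tau)(\{x,y\})=\tau_{x\wedge y}$ and
$\Psi_t=(1-t)\Psi_0+t\Psi$ for $0\le t\le1$. By \eqref{E:boundary} and
compactness, there is $\delta>0$ such that $|\Psi_t|>\delta$ on
$Y_m\times\partial Q$ for all $t$, and $|\Psi_1|>\delta$ everywhere.
Define $c:W_m\oplus L_m\to S^{W_m\oplus L_m}$ by $c(w)=w/(\delta-|w|)$
if $|w|<\delta$, and $c(w)=\infty$ otherwise. Then $c\circ\Psi_t$ is a
homotopy of pointed $G_{h_m}$-maps
$$(Y_m)_+\wedge(Q/\partial Q)\to S^{W_m\oplus L_m}.$$
The map $c$ induces an equivariant homotopy equivalence
$Q/\partial Q\to S^{L_m}$, under which $c\circ\Psi_0$ represents
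$e_{W_m}(Y_m)$. But $c\circ\Psi_1$ is constantly $\infty$. So
$e_{W_m}(Y_m)=0$, a contradiction.
\end{proof}

\section{Constructing a compact ultrametric set}\label{S:3}

We shall send a point of the Cantor set to a signed sum of vectors, one
for each vertex above it. Changing the length of the vector at $v$
affects the distance between two points which separate at $v$, but not
the distance between two points which separate below $v$. This gives
the triangular structure. The directions of the vectors will be
supplied by Proposition \ref{P:BU}.

Given $d_1\ge d_2\ge\cdots>0$ with $d_i\to0$, we equip
$\Delta=\{-1,1\}^\N$ with the ultrametric
\begin{equation}\label{E:Cantor}
d(x,y)=d_{\lev(x\wedge y)}\quad\text{for }x\ne y.
\end{equation}
Every compact ultrametric space $M$ is isometric to a subset of such a
space. Indeed, for each $\delta>0$, the relation $d(x,y)<\delta$ is an
equivalence relation on $M$ with finitely many classes, and the
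distance between inequivalent points depends only on their classes. So
there is a sequence $\delta_1>\delta_2>\cdots$ tending to $0$ which
contains all nonzero distances of $M$. Label the classes for $\delta_j$
by distinct words of a common length $b_j\ge1$, and send each point to
the concatenation of its labels. This map is isometric if $(d_i)$ lists
each $\delta_j$ exactly $b_j$ times. If $M$ has at most $k$ points, we
can use $k^2$ numbers $\delta_j$ and $b_j=k$. Then $M$ is isometric to
a subset of $\Delta_{k^3}$ with a metric of the form \eqref{E:Cantor}.

The next lemma treats one block of levels in a Euclidean space. The
numbers $\theta_i$ in its proof play the role of the tolerances in
\cite[Lemma 4.1]{FOSS}.

\begin{lem}\label{L:model}
Let $0\le a<h$ be integers, $I=\{a+1,\ldots,h\}$, and $0<\theta<1$.
There is $\beta=\beta(h,\theta)\in(0,1)$ with the following property.
Let $\rho_{a+1}\ge\cdots\ge\rho_h>0$, and put
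$\sigma=(\sum_{j\in I}2^{a-j}\rho_j^2)^{1/2}$. Then there are
continuous functions $c_i:[-1,1]\to\R$, $i\in I$, such that for every
Euclidean space $E$, every $u\in Y(I,E)$, and every
$\tau\in[-1,1]^{V_h}$, the map
$$z(x)=\sum_{i\in I}x_i\,c_i(\tau_{x[i]})\,u_{x[i]},\qquad x\in\Delta_h,$$
satisfies the following for all distinct $x,y\in\Delta_h$.
\begin{enumerate}
\item $|z(x)|\le\sigma$.
\item If $\lev(x\wedge y)\le a$, then
$\big|\,|z(x)-z(y)|-\sigma\big|\le\theta\sigma$.
\item If $\lev(x\wedge y)=i\in I$, then $|z(x)-z(y)|\ge(1+\beta)\rho_i$
when $\tau_{x\wedge y}=1$, and $|z(x)-z(y)|\le(1-\beta)\rho_i$ when
$\tau_{x\wedge y}=-1$.
\end{enumerate}
\end{lem}

\begin{proof}
Put $\kappa=2^{-h}$, $\theta_i=\theta(\kappa/2)^i$, and
$\beta=\kappa\theta_h/8$. For $a\le i\le h$ let
$B_i=\sum_{j=i+1}^h2^{i-j}\rho_j^2$, so that $B_a=\sigma^2$ and
$B_h=0$. For $i\in I$ we have $B_i\le(1-\kappa)\rho_i^2$, and we define
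$t_i>0$ by
$$4t_i^2=\rho_i^2-B_i\ge\kappa\rho_i^2.$$
Since $B_{i-1}=(\rho_i^2+B_i)/2$, we have $B_{i-1}-B_i=2t_i^2$, and
thus $B_i=2\sum_{j=i+1}^ht_j^2$. Set $c_i(s)=t_i(1+\theta_is)^{1/2}$.

Now $2|z(x)|^2$ lies between $(1-\theta)\sigma^2$ and
$(1+\theta)\sigma^2$, which gives (1). If $\lev(x\wedge y)\le a$, then
$z(x)$ and $z(y)$ are orthogonal, which gives (2). If $v=x\wedge y$ has
level $i\in I$, then
$$|z(x)-z(y)|^2=\rho_i^2+4t_i^2\theta_i\tau_v
+\sum_{j=i+1}^ht_j^2\theta_j(\tau_{x[j]}+\tau_{y[j]}).$$
The last sum has absolute value at most
$\theta_{i+1}B_i\le\kappa\theta_i\rho_i^2/2$, while
$4t_i^2\theta_i\ge\kappa\theta_i\rho_i^2$. Hence $|z(x)-z(y)|^2$ is at
least $(1+4\beta)\rho_i^2$ if $\tau_v=1$, and at most
$(1-4\beta)\rho_i^2$ if $\tau_v=-1$. This implies (3).
\end{proof}

For $g\in G_h$ we have $(gx)[i]=g(x[i])$ and $(gx)_i=\chi(g,x[i])x_i$.
Displaying the dependence of $z$ on the parameters, we therefore have
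\begin{equation}\label{E:equiv}
z_{gu,g\tau}(gx)=z_{u,\tau}(x).
\end{equation}
A single block is enough to answer the question of Nguyen Van Th\'e.

\begin{thm}\label{T:uniform}
For every $k\in\N$ there is $n(k)\in\N$ such that every ultrametric
space with at most $k$ points embeds isometrically into every normed
space of dimension at least $n(k)$.
\end{thm}

\begin{proof}
Let $h=k^3$ and $\beta=\beta(h,1/2)$, and let $D_1$ be given by
Proposition \ref{P:BU} for $h_n=nh$. By Dvoretzky's theorem, there is
$n(k)$ such that every normed space of dimension at least $n(k)$ has a
subspace $E$ of dimension $D_1$ with a Euclidean norm satisfying
$|e|\le\|e\|\le(1+\beta)|e|$. It suffices to embed $\Delta_h$, with a
metric of the form \eqref{E:Cantor}, into $E$. Apply Lemma
\ref{L:model} with $a=0$, $\theta=1/2$, and $\rho_i=d_i$, and put
$$\Psi(u,\tau)(\{x,y\})=\|z_{u,\tau}(x)-z_{u,\tau}(y)\|-d(x,y).$$
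This map is equivariant by \eqref{E:equiv}. It satisfies
\eqref{E:boundary} by part (3) of the lemma, as $(1+\beta)(1-\beta)<1$.
By Proposition \ref{P:BU} it has a zero, and there $z_{u,\tau}$ is an
isometric embedding.
\end{proof}

For an infinite space we need infinitely many blocks. Each block will
be adjusted in advance for the contribution of the next one, and all
later blocks will be negligible.

\begin{thm}\label{T:compact}
Let $X$ be an infinite dimensional Banach space and let $M$ be a
compact ultrametric space. There is a map $f:M\to X$ such that
$\|f(x)-f(y)\|=d(x,y)$ for all $x,y\in M$.
\end{thm}

\begin{proof}
We may assume that $M=\Delta$ with the metric \eqref{E:Cantor} and,
after scaling, that $d_1\le1/2$. We begin by fixing the constants. Let
$h_0=0$, $h_1=1$, and $\vp_0=1/2$. Given $h_n$ and $\vp_{n-1}$, put
$$\beta_n=\beta(h_n,\vp_{n-1})\quad\text{and}\quad
s_n=\Big(\sum_{j>h_n}2^{h_n-j}d_j^2\Big)^{1/2}.$$
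The weights in this sum add up to $1$ and $d_j$ decreases to $0$, so
$s_n<d_{h_n}$. Choose $\vp_n>0$ and then $h_{n+1}>h_n$ with
\begin{equation}\label{E:constants}
\vp_n\le\vp_{n-1}/2,\qquad 12\vp_n\le\beta_n(d_{h_n}-s_n),\qquad
d_{h_{n+1}}\le\vp_n.
\end{equation}
Let $I_n$ and $D_n$ be given by Proposition \ref{P:BU}, and then let
$E_n$ and $\nu_n$ be given by Lemma \ref{L:blocks}. We identify
$(E_n,|\cdot|)$ with $\ell_2^{D_n}$.

The function $r\mapsto\nu_n(r,s_n)$ is convex, nondecreasing, and
unbounded on $[0,\infty)$, and its value at $0$ is $s_n$. For
$i\in I_n$ we have $d_i>s_n$, so there is a unique $\rho_i>0$ with
$\nu_n(\rho_i,s_n)=d_i$. These numbers are nonincreasing on $I_n$, and
\begin{equation}\label{E:rho}
d_i-s_n\le\rho_i\le d_i.
\end{equation}
By convexity and \eqref{E:constants}, for $i\in I_n$,
\begin{equation}\label{E:margin}
\begin{aligned}
\nu_n((1+\beta_n)\rho_i,s_n)&\ge d_i+\beta_n(d_i-s_n)\ge d_i+12\vp_n,\\
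\nu_n((1-\beta_n)\rho_i,s_n)&\le d_i-\beta_n(d_i-s_n)\le d_i-12\vp_n.
\end{aligned}
\end{equation}

Apply Lemma \ref{L:model} to $I_n$, $\theta=\vp_{n-1}$,
$(\rho_i)_{i\in I_n}$, and $E_n$. Denote the resulting number and map
by $\sigma_n$ and $z_n$. By \eqref{E:rho} we have $\sigma_n\le1/2$ and
\begin{equation}\label{E:sigma1}
\sigma_{n+2}\le d_{h_{n+1}}\le\vp_n.
\end{equation}
Moreover, $s_n$ and $\sigma_{n+1}$ are the $L_2$ norms, with respect to
the probability weights $(2^{h_n-j})_{j>h_n}$, of the sequence $(d_j)$
and of the sequence $(\rho_j)_{j\in I_{n+1}}$ extended by zeros. These
sequences differ by at most $s_{n+1}<d_{h_{n+1}}$ on $I_{n+1}$, and by
at most $d_{h_{n+1}}$ after that. Hence
\begin{equation}\label{E:sigma2}
|\sigma_{n+1}-s_n|\le\vp_n.
\end{equation}

Fix $m\ge2$. For $(u,\tau)\in Y_m\times Q$ define
$f_{u,\tau}=z_1+\cdots+z_m$ on $\Delta_{h_m}$, where $z_n$ uses the
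$n$th component of $u$ and the first $h_n$ letters of a leaf. Let
$\{x,y\}\in P_{h_m}$ with $i=\lev(x\wedge y)\in I_n$ and $n<m$, and put
$w_k=z_k(x)-z_k(y)$. Then $w_k=0$ for $k<n$, and
$|w_k|\le2\sigma_k\le1$ for all $k$. By Lemma \ref{L:model}(2) and
\eqref{E:sigma2}, we have $\big|\,|w_{n+1}|-s_n\big|\le2\vp_n$. By
\eqref{E:sigma1},
$$\sum_{k=n+2}^m\|w_k\|\le\sum_{k\ge n+2}4\sigma_k\le4\sum_{k\ge n}\vp_k\le8\vp_n.$$
Applying Lemma \ref{L:blocks} to $w_n+w_{n+1}$, we conclude that
\begin{equation}\label{E:main}
\big|\,\|f_{u,\tau}(x)-f_{u,\tau}(y)\|-\nu_n(|w_n|,s_n)\,\big|\le11\vp_n.
\end{equation}
By Lemma \ref{L:model}(3), \eqref{E:margin}, and \eqref{E:main}, the
distance $\|f_{u,\tau}(x)-f_{u,\tau}(y)\|$ is greater than $d_i$ when
$\tau_{x\wedge y}=1$, and less than $d_i$ when $\tau_{x\wedge y}=-1$.
Thus the map
$$\Psi(u,\tau)(\{x,y\})=
\begin{cases}
\|f_{u,\tau}(x)-f_{u,\tau}(y)\|-d(x,y)&\text{if }\lev(x\wedge y)\le h_{m-1},\\
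\tau_{x\wedge y}&\text{otherwise}
\end{cases}$$
satisfies \eqref{E:boundary}. It is continuous, and it is equivariant
by \eqref{E:equiv}. By Proposition \ref{P:BU} it has a zero $(u,\tau)$.
Let $f_m:\Delta\to X$ be $f_{u,\tau}$ applied to the first $h_m$
letters. Then
$$\|f_m(x)-f_m(y)\|=d(x,y)\quad\text{whenever }\lev(x\wedge y)\le h_{m-1}.$$

The spaces $E_n$ do not depend on $m$. By Lemma \ref{L:model}(1), all
the maps $f_m$ take their values in the set
$$\Big\{\sum_{n=1}^\infty e_n:e_n\in E_n\text{ and }|e_n|\le\sigma_n\Big\}.$$
This set is norm compact, because each $E_n$ is finite dimensional and
$\sum_n\sigma_n<\infty$. By Tychonoff's theorem, $(f_m)$ has a cluster
point $f:\Delta\to X$ in the topology of pointwise convergence, and $f$
is an isometric embedding.
\end{proof}

Together with Terenzi's example, this gives a characterization.

\begin{cor}\label{C:iff}
Let $M$ be a bounded ultrametric space whose set of distances has no
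positive accumulation point. Then $M$ embeds isometrically into every
infinite dimensional Banach space if and only if $M$ is totally
bounded.
\end{cor}

\begin{proof}
If $M$ is totally bounded, apply Theorem \ref{T:compact} to its
completion. If it is not, then $M$ has an infinite uniformly separated
subset, in which only finitely many distances occur. By Ramsey's
theorem, $M$ contains an infinite equilateral set, and so it does not
embed isometrically into the space constructed in \cite{T}.
\end{proof}

\section{Constructing separable ultrametric sets in $\ell_p$}\label{S:4}

To answer Funano's question we need a curve $\gamma$ in $\ell_p$ with
$\|\gamma(s)-\gamma(t)\|^p=|s-t|$. In $L_p$ one can take
$\gamma(t)=1_{[0,t]}$, but for $p\ne2$ this does not help in $\ell_p$.
We again proceed by successive corrections. Each new group of
coordinates removes almost all of the error left by the previous ones,
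at the cost of a new error on a much smaller scale. For $p=2$, the
expansion of Brownian motion in Schauder functions is a construction of
this kind.

Let $1<p<\infty$, let $\Omega=\{(a,b):0<a<b<1\}$, and let
$\Omega_t=\{(a,b)\in\Omega:a<t<b\}$. For a continuous piecewise linear
function $\varphi:[0,1]\to\R$, put
$$\omega_\varphi(a,b)=-p(p-1)|\varphi(b)-\varphi(a)|^{p-2}\varphi'(a)\varphi'(b),$$
with the value $0$ where $\varphi'(a)\varphi'(b)=0$. As $p>1$, this
function is integrable on $\Omega$, and it is the mixed derivative of
$|\varphi(b)-\varphi(a)|^p$. Hence, for $0\le r\le s\le t\le1$,
\begin{equation}\label{E:defect}
|\varphi(s)-\varphi(r)|^p+|\varphi(t)-\varphi(s)|^p-|\varphi(t)-\varphi(r)|^p
=\int_r^s\!\!\int_s^t\omega_\varphi(a,b)\,db\,da.
\end{equation}
We write $S_+$ and $S_-$ for the positive and negative parts of a
function $S$.

\begin{lem}\label{L:correction}
Let $S\in L_1(\Omega)$ and $\vp>0$. There are finitely many continuous
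piecewise linear functions $\varphi_j$ such that
$S'=S+\sum_j\omega_{\varphi_j}$ satisfies
\begin{enumerate}
\item $\int_\Omega S'_+\le\vp$,
\item $\int_{\Omega_t}|S'|\le\vp$ for all $t\in[0,1]$,
\item $\sum_j|\varphi_j(1)-\varphi_j(0)|^p\le
\frac{2^p}{2^p-2}\big(\int_\Omega S_++\vp\big)$.
\end{enumerate}
\end{lem}

\begin{proof}
For $\eta>0$, let $\lambda_a$ be the continuous function which is $0$
to the left of $a$, is $1$ to the right of $a+\eta$, and is affine in
between. For $z=(a,b)\in\Omega$ with $a+\eta\le b\le1-\eta$, put
$\varphi^\pm_z=\lambda_a\pm\lambda_b$. With $c_+=2^p-2$ and $c_-=2$, we
have
\begin{equation}\label{E:generator}
\omega_{\varphi_z^\pm}=\mp c_\pm H_\pm(\,\cdot-z)-T_a-T_b.
\end{equation}
Here $H_+$ and $H_-$ are probability densities on $[0,\eta]^2$ which do
not depend on $z$, and $T_a$ is a probability density on
$\Omega\cap[a,a+\eta]^2$. Indeed, the signs and supports are clear from
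the definition of $\omega_\varphi$. The masses $c_\pm$ are given by
\eqref{E:defect} with $(r,s,t)=(0,b,1)$, and the mass of $T_a$ is
$p(p-1)\int_0^1\int_0^t(t-s)^{p-2}\,ds\,dt=1$.

Choose continuous functions $g_\pm\ge0$ with compact support in
$\Omega$ and $\|g_\pm-S_\pm\|_1<\vp/8$. Next choose $\eta$ so small
that $\varphi_z^\pm$ is defined for all $z$ in these supports, that
$\|g_\pm*H_\pm-g_\pm\|_1<\vp/8$, and that
\begin{equation}\label{E:eta}
4\eta\big(\|g_+\|_\infty/c_++\|g_-\|_\infty/c_-\big)\le\vp/2.
\end{equation}
For a large integer $N\ge1/\eta$, let $(\varphi_j)$ consist of the
functions
$$\big(N^{-2}g_\pm(z)/c_\pm\big)^{1/p}\varphi_z^\pm,
\qquad z\in N^{-1}\Z^2,\quad g_\pm(z)>0,$$
for both choices of sign. Since translation is continuous in $L_1$, the
Riemann sums $\sum_zN^{-2}g_\pm(z)H_\pm(\,\cdot-z)$ converge to
$g_\pm*H_\pm$ in $L_1$. By \eqref{E:generator}, for large $N$ we thus
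have $S'=R-T$, where $\|R\|_1\le\vp/2$ and $T\ge0$ collects the terms
$T_a$ and $T_b$. This proves (1).

The density $T_a$ vanishes on $\Omega_t$ unless $a\in[t-\eta,t]$. At
most $2\eta N^2$ points of $\Omega\cap N^{-1}\Z^2$ have their first
coordinate in this interval, and the same holds for the second
coordinate. So \eqref{E:eta} gives $\int_{\Omega_t}T\le\vp/2$, which
proves (2). Finally, $\varphi_z^-(1)-\varphi_z^-(0)=0$ and
$\varphi_z^+(1)-\varphi_z^+(0)=2$. The sum in (3) therefore tends to
$2^p\|g_+\|_1/c_+$ as $N\to\infty$, and (3) holds for large $N$.
\end{proof}

\begin{prop}\label{P:curve}
For $1\le p<\infty$ there is a map $\gamma:[0,\infty)\to\ell_p$ such
that $\|\gamma(s)-\gamma(t)\|^p=|s-t|$ for all $s,t\ge0$.
\end{prop}

\begin{proof}
The case $p=1$ is trivial, so let $p>1$. Start with $\varphi_1(t)=t$
and $S_0=\omega_{\varphi_1}$. For $n\ge1$, apply Lemma
\ref{L:correction} to $S_{n-1}$ with $\vp=2^{-n}$, and call the result
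$S_n$. List all the functions used, in order, as $(\varphi_j)$, and put
$$A(s,t)=\sum_j|\varphi_j(t)-\varphi_j(s)|^p.$$
By (1) and (3), $A(0,1)<\infty$. By \eqref{E:defect} and (2), the
partial sums $A_n$ after the $n$th step satisfy
$$|A_n(r,s)+A_n(s,t)-A_n(r,t)|\le2^{-n}\quad\text{for }r\le s\le t.$$
Consequently, $A$ is finite everywhere, and $A(s,t)=F(t)-F(s)$ for
$s\le t$, where $F(t)=A(0,t)$. The function $F$ is strictly increasing
because of the term $\varphi_1$.

Define $\zeta(t)=(\varphi_j(t)-\varphi_j(0))_j\in\ell_p$, so that
$\|\zeta(s)-\zeta(t)\|^p=|F(s)-F(t)|$. If $t_k\to t$ monotonically,
then $(\zeta(t_k))$ is a Cauchy sequence which converges to $\zeta(t)$
in each coordinate, and hence in norm. Thus $F$ is continuous, and it
maps $[0,1]$ homeomorphically onto $[0,b]$, where $b=F(1)$. The curve
$\gamma_0=\zeta\circ F^{-1}$ has the required property on $[0,b]$. As
$\ell_p(\ell_p)$ is isometric to $\ell_p$, we may take
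$\gamma(t)=\big(\gamma_0(\min(b,(t-kb)_+))\big)_{k=0}^\infty$.
\end{proof}

It remains to glue countably many pieces of this curve along the tree
of balls of an ultrametric space. We do this as in the familiar
embedding of a separable real tree into $\ell_1$, see \cite{A}.

\begin{thm}\label{T:lp}
Let $1\le p<\infty$. Every separable ultrametric space $M$ embeds
isometrically into $\ell_p$.
\end{thm}

\begin{proof}
Let $(x_n)$ be a finite or infinite sequence of distinct points which
is dense in $M$. Put $r_1=\infty$ and $r_n=\min_{k<n}d(x_k,x_n)$ for
$n>1$. For $x\in M$ let
$$a_n(x)=\min(d(x,x_n),r_n)\quad\text{and}\quad J_n(x)=[a_n(x),r_n).$$
Fix $r>0$. Two closed balls of radius $r$ are either equal or disjoint.
It follows that $r\in J_n(x)$ if and only if $n$ is the least index
with $d(x,x_n)\le r$. This index is the same for $x$ and $y$ if and
only if $d(x,y)\le r$. Hence $r$ belongs to the symmetric difference
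$J_n(x)\triangle J_n(y)$ for exactly two indices $n$ if $r<d(x,y)$, and
for none otherwise. Integrating against $pr^{p-1}\,dr/2$ gives
$$\sum_n\tfrac12\big|a_n(x)^p-a_n(y)^p\big|=d(x,y)^p.$$
With $\gamma$ as in Proposition \ref{P:curve}, the map
$$f(x)=\Big(\gamma\big(\tfrac12a_n(x)^p\big)-\gamma\big(\tfrac12a_n(x_1)^p\big)\Big)_n$$
therefore takes its values in $\ell_p(\ell_p)$ and satisfies
$\|f(x)-f(y)\|=d(x,y)$ for all $x,y\in M$.
\end{proof}

\end{document}
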